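# A short proof that nilpotent-by-semisimple Lie algebras have integer PI-exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repovš and Zaicev showed that, in characteristic zero, an extension of a nilpotent Lie algebra by a finite-dimensional semisimple one has a positive integer PI-exponent. We prove this using only textbook algebra. The lower bound comes from a single determinant, which absorbs arbitrarily many copies of the Killing form. The upper bound is a direct count of substitutions.

## 1. Introduction

Let $L$ be a Lie algebra over a field $F$ of characteristic zero, and let $P_n$ be the space of multilinear Lie polynomials in $x_1,\dots,x_n$. The *codimension* $c_n=c_n(L)$ is the dimension of $P_n$ modulo the identities of $L$. Equivalently, it is the dimension of the space of $n$-variable functions on $L$ defined by the elements of $P_n$.

**Theorem.** *Suppose that $L$ has a nilpotent ideal $N$ such that $G=L/N$ is a nonzero finite-dimensional semisimple Lie algebra. Then there are a positive integer $d$ and a constant $C$ such that*
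$$n^{-C}d^n\le c_n(L)\le n^{C}d^n$$
*for all large $n$. In particular, $\exp(L)=\lim_{n\to\infty}\sqrt[n]{c_n(L)}$ exists and equals $d$.*

This contains the main theorem of Repovš and Zaicev [RZ, Theorem 1]. The ideal $N$ may be infinite-dimensional, $L$ need not be finitely generated, and the extension need not split.

### Previous results

The finite-dimensional case is due to Giambruno, Regev and Zaicev [GRZ]. Zaicev [Za] later proved integrality of the exponent for all finite-dimensional Lie algebras. Gordienko [Go, §5] treated finite-dimensional algebras with nilpotent radical and a Hopf algebra action, and gave a simple formula for their exponent.

The only previous proof I know in the generality above is that of [RZ], which also simplified [GRZ]. Its upper bound uses the Mishchenko–Zaicev theorem on polynomial growth of colengths [MZ] and an extension of a lemma from [Za]. Its lower bound uses Razmyslov's multialternating central polynomials [Ra, Theorem 12.1], followed by Young symmetrizers, the hook formula and Stirling's formula.

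For finite-dimensional simple algebras there is another route, due to Giambruno, Shestakov and Zaicev [GSZ]; see also [Ja, §3]. It builds multialternating polynomials from a central polynomial for matrices and a trace identity, and then again uses Young diagrams.

### What is new

The contribution of this paper is the proof. It needs no central polynomials, colength estimates, Young diagrams or Levi decomposition, and it quotes no result from the theory of polynomial identities. There are three simplifications.

1. An extremal choice of a nonzero product eliminates all error terms coming from $N$. Burnside's theorem then gives **one** alternating set of variables, and one is enough.
2. We count products of Killing forms directly, by the Cauchy–Schwarz inequality, instead of constructing and analysing multialternating polynomials.
3. We obtain the upper bound by counting substitutions, without decomposing the cocharacter.

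Several ingredients are classical. Identity (3) below is the Razmyslov–Zubrilin trace trick [Ra, Zu], used for codimensions in [GSZ]. Maximizing the number of radical factors is in the spirit of Kemer's theory [Ke]. Lemma 3 is a weak form of an asymptotic result of Regev [Re]. Lemma 5 is Poincaré–Birkhoff–Witt straightening, and is a version of the polynomial growth of finitely generated almost nilpotent Lie algebras [RU]. Everything we need from these ideas is proved below.

Apart from linear algebra, we use three textbook facts, over an algebraically closed field of characteristic zero.

* **Cartan.** A finite-dimensional Lie algebra is semisimple if and only if its Killing form is nondegenerate. It is then a direct sum of simple ideals. (This holds over any field of characteristic zero.)
* **Burnside.** A nonzero associative algebra of operators acting irreducibly on a finite-dimensional space $V$ equals $\operatorname{End}V$.
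* **Maschke–Wedderburn.** A finite-dimensional representation of a finite group has the form $\bigoplus_\alpha V_\alpha^{\oplus\mu_\alpha}$, with the $V_\alpha$ irreducible and pairwise nonisomorphic and $\mu_\alpha\ge1$. The image of the group algebra has dimension $\sum(\dim V_\alpha)^2$, and its commutant has dimension $\sum\mu_\alpha^2$.

## 2. The integer $d$

A multilinear polynomial is an identity exactly when it vanishes on all tuples of basis vectors. Thus $c_n$ is the rank of a system of linear equations, and it is unchanged by extending the field. The hypotheses on $N$ and $G$ also survive field extension. We therefore assume that $F$ is algebraically closed.

By a *product* we mean an iterated bracket of elements of $L$, with any arrangement of brackets. Its factors are counted by position. Fix $q$ with $N^q=0$. The terms $N^i$ of the lower central series of $N$ are ideals of $L$, and $[N^i,N^j]\subseteq N^{i+j}$. Hence **every product with at least $q$ factors in $N$ is zero**.

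Write $G=G_1\oplus\dots\oplus G_m$ with each $G_i$ simple, and let $I_i$ be the preimage of $G_i$ in $L$. The sets $N,\ I_1\setminus N,\dots,I_m\setminus N$ are pairwise disjoint. For $S\subseteq\{1,\dots,m\}$, an *$(S,t)$-product* is a product having at least $t$ factors in $I_i\setminus N$ for each $i\in S$. Its other factors are arbitrary.

Let $\nu(S,t)$ be the largest number of factors in $N$ that a nonzero $(S,t)$-product can have. Put $\nu(S,t)=-1$ if there is no nonzero $(S,t)$-product. This integer lies between $-1$ and $q-1$ and is nonincreasing in $t$. So we can **fix $t\ge1$ such that**
$$\nu(S,t')=\nu(S,t)\qquad\text{for all } t'\ge t \text{ and all } S. \tag{1}$$

Call $S$ *admissible* if there is a nonzero $(S,t)$-product. By (1), there are then nonzero $(S,t')$-products for every $t'$. Define
$$d=\max\Big\{\sum_{i\in S}\dim G_i:\ S\text{ admissible}\Big\}.$$
Every singleton is admissible, because $G_i$ has nonzero products of every length and these lift to $L$. Thus $d$ is a positive integer.

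## 3. The lower bound

We first observe that allowing a bounded number of constants in our polynomials costs only a polynomial factor. For a finite set $A\subset L$ and an integer $s\ge0$, let $U_n(A,s)$ be the span of the functions
$$(x_1,\dots,x_n)\mapsto f(x_1,\dots,x_n,a_1,\dots,a_j),$$
where $0\le j\le s$, $f\in P_{n+j}$ and $a_1,\dots,a_j\in A$.

By the Jacobi identity, $P_{n+1}$ is spanned by the polynomials $[x_i,g]$ with $g$ multilinear in the other $n$ variables. Hence $c_{n+1}\le(n+1)c_n$. For fixed $A$ and $s$, it follows that
$$\dim U_n(A,s)\le\sum_{j=0}^s|A|^jc_{n+j}\le O(n^s)\,c_n. \tag{2}$$

Fix an admissible $S$ for which $H=\bigoplus_{i\in S}G_i$ has dimension $d$. Let $x\mapsto\bar x$ be the natural epimorphism $L\to H$. Choose a basis $h_1,\dots,h_d$ of $H$ with each $h_j$ in a simple summand $G_{i(j)}$. Let $\xi_j(x)$ be the $j$th coordinate of $\bar x$. Determinants are taken in this basis.

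**Lemma 1.** *There are a finite set $A\subset L$, an integer $s$ and a nonzero $w_0\in L$ such that the function*
$$\Delta(v_1,\dots,v_d)=\det(\bar v_1,\dots,\bar v_d)\,w_0$$
*belongs to $U_d(A,s)$.*

*Proof.* By (1), there is a nonzero $(S,t+d)$-product with $\nu(S,t)$ factors in $N$. Let $w_0$ be its value. Select $d$ distinct positions in this product, the $j$th holding a factor $b_j\in I_{i(j)}\setminus N$. Replace these factors by variables. This gives a multilinear function $w(v_1,\dots,v_d)$ on $L$ with $w(b_1,\dots,b_d)=w_0$.

Whatever the $v_j$ are, the unselected factors make $w(v_1,\dots,v_d)$ an $(S,t)$-product. If some $v_j$ lies in $N$, this product has more than $\nu(S,t)$ factors in $N$, so it is zero. Therefore **$w$ depends only on its arguments modulo $N$**.

The operators in $\operatorname{ad}G_i$ act irreducibly on $G_i$ and annihilate the other summands of $G$. By Burnside's theorem, every endomorphism of $G_i$, extended by zero on the other summands, is a linear combination of compositions of these operators. Apply this to the endomorphism of $G_{i(j)}$ that sends $h_j$ to $b_j+N$ and the other basis vectors to zero. Lifting to $L$, we obtain a linear combination $R_j$ of compositions of operators $\operatorname{ad}a$, $a\in L$, such that
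$$R_jv\equiv\xi_j(v)\,b_j\pmod N\qquad\text{for all }v\in L.$$
Consequently
$$w(R_1v_1,\dots,R_dv_d)=\xi_1(v_1)\cdots\xi_d(v_d)\,w_0 .$$
The left side is a finite linear combination of products of $v_1,\dots,v_d$, each occurring once, and fixed elements of $L$. So it lies in some $U_d(A,s)$. Alternating over $v_1,\dots,v_d$ gives $\Delta$. ∎

Enlarge $A$ so that it contains elements $u_1,\dots,u_d$ with $\bar u_j=h_j$. From now on $A$ and $s$ are fixed. Let $\kappa$ be the Killing form of $H$. For $\sigma$ in the symmetric group $\operatorname{Sym}(k)$, define a scalar function on $L$ by
$$K_\sigma(x_1,\dots,x_k,y_1,\dots,y_k)=\prod_{l=1}^k\kappa(\bar x_l,\bar y_{\sigma(l)}).$$

**Lemma 2.** *For every $k$ and every $\sigma\in\operatorname{Sym}(k)$, the function $K_\sigma w_0$ belongs to $U_{2k}(A,s+d)$.*

*Proof.* For every $T\in\operatorname{End}H$ we have
$$\operatorname{tr}(T)\det(\bar v_1,\dots,\bar v_d)=\sum_{j=1}^d\det(\bar v_1,\dots,T\bar v_j,\dots,\bar v_d).$$
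Indeed, both sides are alternating multilinear forms on $H$, and they agree on $(h_1,\dots,h_d)$. Taking $T=\operatorname{ad}\bar x\operatorname{ad}\bar y$ gives
$$\kappa(\bar x,\bar y)\,\Delta(v_1,\dots,v_d)=\sum_{j=1}^d\Delta\big(v_1,\dots,[x,[y,v_j]],\dots,v_d\big). \tag{3}$$
Thus multiplication by a Killing form introduces two new variables and no new constants. Applying (3) $k$ times shows that $K_\sigma\cdot\Delta(v_1,\dots,v_d)$ lies in $U_{2k+d}(A,s)$. Now put $v_j=u_j$ for all $j$. ∎

**Lemma 3.** *The functions $K_\sigma$, $\sigma\in\operatorname{Sym}(k)$, span a space of dimension at least $d^{2k}/(k+1)^{d^2}$.*

*Proof.* Since $L\to H$ is onto, we may regard $K_\sigma$ as a bilinear form on $V=H^{\otimes k}$. As $\kappa$ is nondegenerate and $F$ is algebraically closed, $H$ has an orthonormal basis. The corresponding basis of $V$ is indexed by the words of length $k$ in $d$ letters. In this basis, the matrices of the $K_\sigma$ are exactly the permutation matrices by which $\operatorname{Sym}(k)$ acts on words by permuting positions.

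Decompose this representation as $V=\bigoplus V_\alpha^{\oplus\mu_\alpha}$. The dimension we want is that of the image of the group algebra, namely $D=\sum(\dim V_\alpha)^2$.

A matrix commutes with $\operatorname{Sym}(k)$ exactly when its entries are constant on the orbits of pairs of words. Such an orbit is determined by $d^2$ integers between $0$ and $k$: for each ordered pair of letters, the number of positions at which the two words show that pair. Hence $\sum\mu_\alpha^2\le(k+1)^{d^2}$. By Cauchy–Schwarz,
$$d^{2k}=\Big(\sum_\alpha\mu_\alpha\dim V_\alpha\Big)^2\le(k+1)^{d^2}D.\qquad∎$$

Lemmas 2 and 3, together with (2), give
$$\frac{d^{2k}}{(k+1)^{d^2}}\le\dim U_{2k}(A,s+d)\le O(k^{s+d})\,c_{2k}.$$
This is the lower bound for even $n$. For odd $n$ it follows from $c_n\ge c_{n+1}/(n+1)$.

## 4. The upper bound

Lift a basis of each $G_i$ to a set $B_i\subset I_i\setminus N$, and write $B=\bigcup B_i=\{e_1,\dots,e_p\}$. Then $L=\operatorname{span}B\oplus N$ as a vector space.

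A *pattern* is a map $\varphi:\{1,\dots,n\}\to B\cup\{*\}$. Given $f\in P_n$, substitute $x_j=\varphi(j)$ whenever $\varphi(j)\in B$, and let the starred variables range over $N$. Call the resulting function of the starred variables $f_\varphi$, and put $W_\varphi=\{f_\varphi:f\in P_n\}$.

By multilinearity, $f$ is an identity if and only if $f_\varphi=0$ for all $\varphi$. Hence
$$c_n\le\sum_\varphi\dim W_\varphi. \tag{4}$$
Call $\varphi$ *live* if $W_\varphi\ne0$. A live pattern has fewer than $q$ stars.

**Lemma 4.** *There are $O(n^{\ell}d^n)$ live patterns, where $\ell=q+mt$.*

*Proof.* Let $\varphi$ be live, and let $S$ be the set of $i$ such that $\varphi$ sends at least $t$ positions into $B_i$. Some monomial has a nonzero value on a substitution with pattern $\varphi$. This value is an $(S,t)$-product, so $S$ is admissible. Thus the set $\bigcup_{i\in S}B_i$ has at most $d$ elements, and $\varphi$ sends all but at most $\ell$ positions into it.

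For $n\ge\ell$, we can therefore specify $\varphi$ by choosing $S$, a set of $\ell$ positions containing the exceptional ones, the values on those positions, and the remaining values. There are at most $2^m\binom n\ell(p+1)^\ell d^{\,n-\ell}$ choices. ∎

**Lemma 5.** *We have $\dim W_\varphi=O(n^{pq})$, uniformly in $\varphi$.*

*Proof.* We may assume that $\varphi$ has $r<q$ stars. Work in the Lie algebra of all $L$-valued functions of $y_1,\dots,y_r\in N$, with the pointwise bracket. It contains $L$ as the constant functions. Write
$$[e_i,e_j]=\sum_l\gamma_{ij}^le_l+z_{ij},\qquad \gamma_{ij}^l\in F,\quad z_{ij}\in N.$$
Let $Z$ consist of the coordinate functions $y_1,\dots,y_r$ and the constants $z_{ij}$. All its elements take values in $N$, and $|Z|\le q+p^2$. By the Jacobi identity, $W_\varphi$ lies in the span of the elements
$$(\operatorname{ad}g_1)\cdots(\operatorname{ad}g_{n-1})\,g_n,\qquad g_1,\dots,g_n\in B\cup Z.$$

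Call a word in the operators $\operatorname{ad}g$, $g\in B\cup Z$, *ordered* if it has no adjacent pair $\operatorname{ad}e_i\operatorname{ad}e_j$ with $i>j$. Any such pair can be rewritten using
$$\operatorname{ad}e_i\operatorname{ad}e_j=\operatorname{ad}e_j\operatorname{ad}e_i+\sum_l\gamma_{ij}^l\operatorname{ad}e_l+\operatorname{ad}z_{ij}.$$
The first term gives a word of the same length with fewer inversions among its letters from $B$. The other terms give shorter words. By induction on the length, and then on the number of inversions, every word of length less than $n$ is a linear combination of ordered words of length less than $n$.

A word with at least $q$ letters from $Z$ acts as zero. An ordered word with $j<q$ letters from $Z$ is determined by the sequence of those letters and by the exponents of $\operatorname{ad}e_1,\dots,\operatorname{ad}e_p$ in the $j+1$ blocks that they separate. Each exponent lies in $\{0,\dots,n-1\}$. Counting also the choices of $g_n$, we obtain
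$$\dim W_\varphi\le(p+|Z|)\sum_{j=0}^{q-1}|Z|^j\,n^{p(j+1)}=O(n^{pq}).\qquad∎$$

By (4) and Lemmas 4 and 5, $c_n=O(n^{\ell+pq}d^n)$. This completes the proof of the Theorem. ∎

## 5. Two remarks on the value of $d$

These remarks are not needed for the proof. We keep $F$ algebraically closed.

**Split extensions.** If $L=G\ltimes N$, then $S$ is admissible if and only if some nonzero product has a factor in each subalgebra $G_i$, $i\in S$. This gives the familiar type of formula for the exponent; compare [Go, §5].

Indeed, given such a product, use $G_i=[G_i,G_i]$ to write the factor from $G_i$ as a sum of products of $t$ nonzero elements of $G_i$. Expanding gives a nonzero $(S,t)$-product. Conversely, take a nonzero $(S,q)$-product and split each factor from $I_i$ into its components in $G_i$ and $N$. A nonzero term of the expansion has fewer than $q$ factors in $N$, so it retains a factor from every $G_i$, $i\in S$.

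**Why we require many factors from each $I_i$.** In [RZ, §3], the candidate exponent is defined by nonzero products containing one lifted element for each selected simple summand. If arbitrary lifts are allowed, that number can be too large.

For example, let $L=\mathfrak{sl}_2\oplus(\mathfrak{sl}_2\ltimes F^2)$. Take $a\ne0$ in the first copy of $\mathfrak{sl}_2$, and take $b$ in the second copy and $v\in F^2$ with $[b,v]\neq0$. Then $[b,a+v]\ne0$, which would give the value $6$. But the two copies of $\mathfrak{sl}_2$ lie in ideals with zero intersection, so $d=3$ by the previous remark. The definition in Section 2 avoids this difficulty without assuming that the extension splits.
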